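# A short proof that elliptic surface singularities are almost Gorenstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuma, Watanabe and Yoshida proved that elliptic normal surface singularities are almost Gorenstein, using a theorem of Konno on the cohomological cycle. We give a direct proof of their theorem, including its length formula. By adjunction, the zeros of a general canonical form do not meet its poles. A Mittag-Leffler argument then identifies the canonical module modulo this form with the coordinate ring of a curve, which is an Ulrich module.

## 1. Introduction

### Setting

As in [OWY], let $(A,\mathfrak m)$ be an excellent two-dimensional normal local ring containing an algebraically closed field $k\cong A/\mathfrak m$, with canonical module $K_A$. Write $\ell$, $\mu$ and $e_0$ for length, minimal number of generators and multiplicity. A finite $A$-module $U$ is *Ulrich* if it is zero, or is Cohen–Macaulay with $\mu(U)=e_0(U)$. The ring $A$ is *almost Gorenstein* if $K_A/A\omega$ is Ulrich for some $0\ne\omega\in K_A$ [GTT].

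Fix any resolution $X\to\operatorname{Spec}A$ on which $\mathfrak m\mathcal O_X=\mathcal O_X(-Z)$ is invertible. Let $E=\bigcup E_i$ be the exceptional curve, and put
$$V=X\setminus E\cong\operatorname{Spec}A\setminus\{\mathfrak m\}.$$
The canonical sheaf $\mathcal K=\mathcal O_X(K_X)$ satisfies $H^0(V,\mathcal K)=K_A$. We therefore regard elements of $K_A$ as rational sections of $\mathcal K$.

A *cycle* is a divisor supported on $E$. For a cycle $D\ge0$, put $\chi(D)=\chi(\mathcal O_D)$. The *fundamental cycle* $Z_f$ is the least cycle $D>0$ with $DE_i\le0$ for all $i$. Its support is all of $E$ [A]. The *fundamental genus* is $p_f(A)=1-\chi(Z_f)$. The singularity is *rational* if $p_f(A)=0$ and *elliptic* if $p_f(A)=1$.

Since $K_A$ is finitely generated, $\operatorname{ord}_{E_i}$ attains a minimum $-c_i$ on $K_A$. Put $C_X=\sum c_iE_i$. This is the least cycle with $H^0(X,\mathcal K(C_X))=K_A$.

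Call $\omega\in K_A$ *general* if $\operatorname{ord}_{E_i}\omega=-c_i$ for all $i$, as in [OWY, Remark 3.1]. General elements exist, because $k$ is infinite and the other elements form a finite union of proper $k$-subspaces.

**Theorem 1.** *Suppose $p_f(A)\le1$. Let $\omega\in K_A$ be general and let $U=K_A/A\omega$. Then for all $n\ge0$,*
$$\ell(U/\mathfrak m^nU)=\ell(U/\overline{\mathfrak m^n}U)=n\,(K_X+C_X)Z,$$
*where the bar denotes integral closure. The module $U$ is Ulrich, with $\mu(U)=e_0(U)=(K_X+C_X)Z$. In particular, $A$ is almost Gorenstein.*

### Previous work

Goto, Takahashi and Taniguchi showed that rational singularities are almost Gorenstein [GTT, §11]. The elliptic case, with the length formula, is the main theorem of Okuma, Watanabe and Yoshida [OWY, Theorem 3.8]. Theirs is the only earlier proof I know, and it is the one cited in their 2026 paper [OWY2, §4].

That proof compares $U$ with the sections of a sheaf supported on the zero curve of $\omega$. It has two parts.

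1. To show that the two modules are equal, it uses Konno's theorem that the cohomological cycle of an elliptic singularity is anticanonical near its support ([K, Theorem 4.2], as quoted in [OWY, Theorem 3.5]). It also needs the identification of that cycle with the positive part of $C_X$, and a comparison of $H^1$ on $X$ with $H^1$ on the cycle [OWY, 2.5, 2.8, 3.6].
2. To deduce the Ulrich property, it passes to a resolution on which $K_X+C_X$ is globally generated. It proves surjectivity of multiplication maps by a Koszul sequence, and then uses a $3\times3$ diagram [OWY, 2.3, 2.4, 2.10, 3.2, 3.3].

### What is new

The contribution of this note is the proof in Section 2. It keeps the comparison module of [OWY] and replaces both parts of the argument. The first becomes one line of adjunction followed by a Mittag-Leffler argument. The second becomes the computation of an intersection number from its definition.

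The proof uses neither Konno's theorem nor any lemma of [OWY]. The cohomological cycle, the geometric genus and global generation do not appear in it. The one classical property of elliptic singularities that it needs is proved in full.

Section 3, which is not needed for Theorem 1, gives a sharp extension to arbitrary normal surface singularities.

### Standard facts used

The following hold for every normal surface singularity, in every characteristic.

* **Adjunction.** For every cycle $D\ge0$, we have $-2\chi(D)=(K_X+D)D$. Consequently $\chi(D+D')=\chi(D)+\chi(D')-DD'$.
* **Grauert–Riemenschneider vanishing** [Li, §2], [G]. We have $H^1(X,\mathcal K)=0$.
* **Local duality** [BH, §3.5]. The natural map $H^2_{\mathfrak m}(A)\to\operatorname{Hom}_A(K_A,H^2_{\mathfrak m}(K_A))$ is an isomorphism. Here $H^2_{\mathfrak m}(A)=H^1(V,\mathcal O_X)$ and $H^2_{\mathfrak m}(K_A)=H^1(V,\mathcal K)$. Thus a class $\xi\in H^1(V,\mathcal O_X)$ is zero if $\eta\xi=0$ in $H^1(V,\mathcal K)$ for all $\eta\in K_A$.

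## 2. Proof of Theorem 1

Write $C_X=P-N$, where $P,N\ge0$ have no common component. Take
$$K_X=\operatorname{div}\omega=\Gamma+N-P,$$
where $\Gamma\ge0$ has no exceptional component. Then $\Gamma=K_X+C_X$, and every element of $K_A$ is regular outside $P$.

For a rational function $f$, we have $f\omega\in K_A$ exactly when $f\in H^0(V,\mathcal O_X(\Gamma))$. Such an $f$ has no pole along any $E_i$, because $\omega$ has minimal order there. Hence
$$\omega^{-1}K_A=H^0(V,\mathcal O_X(\Gamma))=H^0(X,\mathcal O_X(\Gamma)).\tag{1}$$
Since $H^0(X,\mathcal O_X)=A$, taking principal parts along $\Gamma$ gives an inclusion
$$U\cong H^0(X,\mathcal O_X(\Gamma))/A\ \subseteq\ M:=H^0\bigl(X,\mathcal O_X(\Gamma)/\mathcal O_X\bigr).$$
We show that $M$ has the properties asserted for $U$, and then that $U=M$.

**Step 1. The module $M$ is Ulrich and satisfies the length formula.**

If $\Gamma=0$, there is nothing to prove. Otherwise $\Gamma\to\operatorname{Spec}A$ is proper with finite fibres. So $\Gamma=\operatorname{Spec}B$ for a one-dimensional finite $A$-algebra $B$. As $B$ is semilocal, the invertible sheaf $\mathcal O_X(\Gamma)/\mathcal O_X$ on $\Gamma$ is trivial. Thus $M\cong B$.

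Let $I$ be $\mathfrak m^n$ or $\overline{\mathfrak m^n}$. Then $I\mathcal O_X=\mathcal O_X(-nZ)$, since invertible ideals on a normal scheme are integrally closed. So $B/IB$ is the coordinate ring of the finite scheme $\Gamma\cap nZ$, and
$$\ell(M/IM)=n\,\Gamma Z=n\,(K_X+C_X)Z.$$
Taking $n=1$ and letting $n\to\infty$ gives $\mu(M)=e_0(M)=\Gamma Z$.

The ideal $\mathfrak mB$ is invertible, because $\Gamma$ and $Z$ have no common component. So $\mathfrak m$ kills no nonzero element of $B$, and $M$ is Cohen–Macaulay.

**Step 2. We have $\chi(D)\ge0$ for every cycle $D\ge0$.**

This is classical [A], [W], [La2]. The following proof begins with Laufer's computation sequence.

Suppose $0<D<Z_f$. By minimality of $Z_f$, some $E_i$ has $DE_i\ge1$. Then $(Z_f-D)E_i<0$, so $D+E_i\le Z_f$. Since $\chi(E_i)\le1$,
$$\chi(D+E_i)=\chi(D)+\chi(E_i)-DE_i\le\chi(D).$$
Iterating gives $\chi(D)\ge\chi(Z_f)\ge0$ whenever $0<D\le Z_f$.

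For an arbitrary $D>0$, let $F=\min(D,Z_f)>0$, the minimum being taken coefficientwise. The effective cycles $Z_f-F$ and $D-F$ have no common component, so $F(D-F)\le Z_f(D-F)\le0$. Hence
$$\chi(D)\ge\chi(F)+\chi(D-F)\ge\chi(D-F),$$
and we conclude by induction on the sum of the coefficients of $D$.

**Step 3. Every element of $K_A$ is regular near $\Gamma$.**

The effective divisors $\Gamma+N$ and $P$ have no common component. By adjunction and Step 2,
$$(\Gamma+N)P=(K_X+P)P=-2\chi(P)\le0.$$
They are therefore disjoint. The claim follows, since elements of $K_A$ are regular outside $P$.

**Step 4. We have $U=M$.**

Let $s\in M$. Write $\delta$ for the connecting maps, on $V$, of the sequences
$$0\to\mathcal F\to\mathcal F(\Gamma)\to\mathcal F(\Gamma)/\mathcal F\to0\qquad(\mathcal F=\mathcal O_X\text{ or }\mathcal K).$$
Let $\eta\in K_A$. By Step 3, $\eta s$ is a section of $\mathcal K(\Gamma)/\mathcal K$ on all of $X$. It lifts to $H^0(X,\mathcal K(\Gamma))$, because $H^1(X,\mathcal K)=0$. Restricting to $V$, we get
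$$\eta\cdot\delta(s|_V)=\delta(\eta s|_V)=0.$$
This holds for all $\eta$, so $\delta(s|_V)=0$ by local duality. Thus $s|_V$ lifts to some $f\in H^0(V,\mathcal O_X(\Gamma))$. By (1), $f\in H^0(X,\mathcal O_X(\Gamma))$.

The image of $f$ in $M$ agrees with $s$ on $V$, so their difference is killed by a power of $\mathfrak m$. By the last paragraph of Step 1, the difference is zero. Hence $s\in U$.

Steps 1 and 4 prove the theorem. ∎

**Remark.** Step 4 adapts the classical solution of the Mittag-Leffler problem on a compact Riemann surface by Serre duality. Step 3 shows that $K_X=-P$ near $P$. Since $P$ is known to be the cohomological cycle [OWY, Remark 2.8], this also recovers the statement of Konno that [OWY] takes as input.

## 3. A complement: arbitrary singularities

Let $p_a(A)=\max_{D>0}(1-\chi(D))$ be the arithmetic genus [W], where $D$ runs over cycles. It depends only on the resolution graph.

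**Theorem 2.** *With no assumption on $p_f(A)$, let $\omega$ be general and let $U=K_A/A\omega$. Then*
$$e_0(U)-\mu(U)\le\max\{p_a(A)-1,\,0\}.$$
*For every $g\ge2$, equality holds for some $A$ with $p_a(A)=g$.*

*Proof.* Formula (1) and Step 1 do not use the hypothesis on $p_f$. Put $p_g=h^1(\mathcal O_X)$. Since $\Gamma$ is affine, there is an exact sequence
$$0\to U\to M\to H^1(\mathcal O_X)\to H^1(\mathcal O_X(\Gamma))\to0.$$
So $M/U$ has finite length, and $e_0(U)=e_0(M)=\mu(M)\le\mu(U)+\ell(M/U)$. This gives
$$e_0(U)-\mu(U)\le p_g-h^1(\mathcal O_X(\Gamma)),\tag{2}$$
as in [OWY, Lemma 4.1 and Theorem 4.3]. The new point is to bound the right side numerically.

Put $L=K_X+P=\Gamma+N$. By (1), $H^0(\mathcal O_X(L))=H^0(\mathcal O_X(\Gamma))=\omega^{-1}K_A$. We also use Laufer's formula $\ell(K_A/H^0(X,\mathcal K))=p_g$ ([La1, Theorem 3.4]; see [OWY, Proposition 2.6] for this setting). The inclusions of $\mathcal O_X(K_X)$ and $\mathcal O_X(\Gamma)$ in $\mathcal O_X(L)$ then give, respectively,
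$$p_g-h^1(\mathcal O_X(L))=\chi(\mathcal O_P(L))=\chi(P)+LP=-\chi(P),$$
$$h^1(\mathcal O_X(\Gamma))-h^1(\mathcal O_X(L))=\chi(\mathcal O_N(L))=\chi(\mathcal O_N(K_X))+NP\ge0.$$
The last inequality holds because $NP\ge0$ and $H^1(\mathcal O_N(K_X))$ is a quotient of $H^1(X,\mathcal K)=0$. Subtracting shows that the right side of (2) is at most $-\chi(P)$, which is at most $\max\{p_a(A)-1,0\}$.

For sharpness we use the cones of [OWY, Proposition 6.9]. Let $Y$ be a smooth projective curve of genus $g\ge2$, and let $H$ be a divisor on $Y$ of degree $d>4g-4$. Let $A$ be the local ring at the vertex of $\bigoplus_{n\ge0}H^0(Y,nH)$. On the minimal resolution, $Z=C_X=E\cong Y$, so $e_0(U)=(K_X+E)E=2g-2$.

The graded canonical module is $\bigoplus_{n\ge0}H^0(Y,K_Y+nH)$. Since $H^1(Y,nH-K_Y)=0$ for $n\ge1$, the base-point-free pencil trick shows that it is generated in degree $0$. A general $\omega$ does not lie in $\mathfrak mK_A$, so $\mu(U)=g-1$.

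Finally, $\chi(nE)=n(1-g)+\binom n2d\ge1-g$ for $n\ge1$, with equality at $n=1$. Hence $p_a(A)=g$ and $e_0(U)-\mu(U)=p_a(A)-1$. ∎
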